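\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}[prop]{Question}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\title{On higher Pythagoras numbers and arrangements of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kowalczyk and Vill that $p_{2s}(K[x_1,\dots,x_n])=\infty$ for every formally real field $K$ and all $n\ge2$, $s\ge1$. We show directly that $\sum_{i=1}^N\prod_{j\ne i}(y+jx+j^2)^{2s}$ has $2s$-length $N$, because a representation with $r$ summands factors the $N\times N$ identity matrix through $K^r$. The proof has no induction and is the same for all $s$. A variant in one variable shows that, for $s\ge 2$, the $2s$-Pythagoras number of real binary forms grows linearly with the degree. We also replace the computer-assisted proof of a theorem of Kowalczyk and Vill on binary octics by a short calculation.
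\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of summands needed to write a polynomial as a sum of even powers. Throughout, $s$ is a positive integer and rings are commutative with identity.

\begin{dfn}
If an element $f$ of a ring $A$ is a sum of $2s$-th powers, its \emph{$2s$-length} is the least number of summands in such a sum. The \emph{$2s$-Pythagoras number} $p_{2s}(A)$ is the supremum of these lengths.
\end{dfn}

\begin{dfn}
We write $p_{2s}(n,2sd)$ for the largest $2s$-length of a sum of $2s$-th powers of real forms of degree $d$ in $n$ variables.
\end{dfn}

Choi, Dai, Lam and Reznick \cite{cdlr} showed that a polynomial ring in two or more variables over a formally real field has infinite $2$-Pythagoras number. In their Problem 8 they asked about higher powers. The following is the main theorem of Kowalczyk and Vill \cite{kv}.

\begin{thm*}
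If $K$ is a formally real field, $n\ge2$ and $s\ge1$, then $p_{2s}(K[x_1,\dots,x_n])=\infty$.
\end{thm*}

The earlier proofs known to us raise the length by one at a time. Following \cite{cdlr}, Kowalczyk and Vill pass from $g$ to $g\cdot(y-x^m)^{2s}+1$ with $m$ large. They expand a hypothetical short representation in powers of $y-x^m$ and remove the terms of first and second order by two rounds of divisibility and degree estimates. They then separate the constant summands from the others. This step needs $s>1$, and the case of squares is taken from \cite{cdlr}. Recently Kowalczyk \cite{k} proved that already $p_{2s}(K[x])=\infty$ for $s>1$, which gives a second proof for these exponents. It combines a similar induction with a compactness argument, an estimate of a second derivative and Tarski's transfer principle. In both constructions the degree grows at least exponentially with the length.

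Our aim is to prove the theorem in a single step. We show that
\begin{equation}\label{eq:FN}
F_N=\sum_{i=1}^N\ \prod_{\substack{1\le j\le N\\ j\ne i}}(y+jx+j^2)^{2s}\in\Z[x,y]
\end{equation}
has $2s$-length $N$ over every formally real field. The factors define $N$ lines. At the point where two of them cross we compare two coefficients, and the resulting equations say that a matrix with one row for each summand has rank $N$. There is no induction, no limit and no distinction between squares and higher powers. The degree of $F_N$ is only $2s(N-1)$.

The closest precedents are two papers of Scheiderer on sums of squares. In \cite[Section 3]{s17} he restricts the possible summands by prescribing $\binom{d+1}{2}$ general real zeros, and obtains $p_2(3,2d)\ge d+1$ from the uniqueness of the Gram matrix. That uniqueness rests on a theorem of Iarrobino and Kanev on Hilbert functions. We borrow the idea of prescribing zeros, but place them at the crossing points of lines, a so-called star configuration. The polynomials vanishing on such a configuration are well known, and the first paragraph of the proof of Proposition \ref{prop:lines} reproves a special case of \cite[Lemma 2.5]{s16}, where they are used to study sums of squares over $\Q$. What we add is the comparison at the crossing points. It replaces the theorem of Iarrobino and Kanev and works for every even exponent.

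The paper is organized as follows. Section \ref{sec:main} contains the whole proof of the theorem. Section \ref{sec:binary} contains two complements on binary forms, neither of which is used in that proof. Section \ref{sec:open} lists two questions. Results are cited by their numbers in the arXiv versions.

\section{Higher Pythagoras numbers}\label{sec:main}

Let $K$ be a formally real field. Then $K$ has characteristic zero, and a sum of even powers in $K$, hence also in $K[x,y]$, vanishes only if every summand does. So if $F=\sum_k g_k^{2s}$ in $K[x,y]$, then every zero of $F$ in $K^2$ is a zero of each $g_k$. Moreover $2s\deg g_k\le\deg F$, because the terms of highest degree cannot cancel.

\begin{prop}\label{prop:lines}
Let $N\ge2$ and let $\ell_1,\dots,\ell_N\in K[x,y]$ have degree one. Assume that any two of the lines $L_i=\{\ell_i=0\}$ meet in exactly one point and that no three have a common point. Put $v_i=\prod_{j\ne i}\ell_j$. Then $F=v_1^{2s}+\dots+v_N^{2s}$ has $2s$-length $N$.
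\end{prop}

\begin{proof}
Let $F=\sum_{k=1}^r g_k^{2s}$. We must show that $r\ge N$. Each $g_k$ has degree at most $N-1$, and it vanishes at all the points $P_{ij}=L_i\cap L_j$ since $F$ does. The restriction of $v_i$ to $L_i$ has degree $N-1$, and its roots are the $N-1$ distinct points $P_{ij}$, $j\ne i$. Hence $g_k=a_{ki}v_i$ on $L_i$ for some $a_{ki}\in K$. As the other $v_j$ vanish on $L_i$, we get
\[
g_k=a_{k1}v_1+\dots+a_{kN}v_N,
\]
because the difference of the two sides vanishes on $N$ lines and has degree less than $N$.

Fix $i\ne j$ and move $P_{ij}$ to the origin. The linear parts $X$ of $v_i$ and $Y$ of $v_j$ are nonzero multiples of $\ell_j$ and $\ell_i$, so they are linearly independent. Every other $v_m$ is divisible by $\ell_i\ell_j$ and has no linear part. Thus the terms of degree $2s$ in $F=\sum_k g_k^{2s}$ read
\begin{equation}\label{eq:crossing}
X^{2s}+Y^{2s}=\sum_{k=1}^r(a_{ki}X+a_{kj}Y)^{2s}.
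\end{equation}
Comparing the coefficients of $X^{2s}$ and of $X^{2s-1}Y$ gives
\[
\sum_{k=1}^r a_{ki}^{2s}=1,\qquad \sum_{k=1}^r a_{ki}^{2s-1}a_{kj}=0.
\]
As $i\ne j$ were arbitrary, the $r\times N$ matrices $M=(a_{ki})$ and $M'=(a_{ki}^{2s-1})$ satisfy $(M')^{T}M=I_N$. Therefore $r\ge N$.
\end{proof}

\begin{thm}\label{thm:main}
If $K$ is a formally real field, $n\ge2$ and $s\ge1$, then $p_{2s}(K[x_1,\dots,x_n])=\infty$.
\end{thm}

\begin{proof}
The lines $y+jx+j^2=0$, $1\le j\le N$, have distinct slopes. No three of them pass through a point $(a,b)$, since $t^2+at+b$ has at most two roots. By Proposition \ref{prop:lines}, the polynomial $F_N(x_1,x_2)$ from \eqref{eq:FN} has $2s$-length $N$ in $K[x_1,x_2]$ for every $N\ge2$. Further variables do not lower the length, as they can be set to zero.
\end{proof}

Since $F_N$ has integer coefficients, the version for rings \cite[Theorem 2.3]{kv} follows as well.

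\begin{cor}
If $-1$ is not a sum of squares in the ring $A$, then $p_{2s}(A[x_1,\dots,x_n])=\infty$ for all $n\ge2$ and $s\ge1$.
\end{cor}

\begin{proof}
Every such ring has a homomorphism to a formally real field $K$ \cite[Theorem 4.3.7]{bcr}. A representation of $F_N$ over $A$ maps to one over $K$, so it has at least $N$ summands.
\end{proof}

Homogenizing $F_{d+1}$ extends Scheiderer's bound to all even exponents.

\begin{cor}
For all $n\ge3$ and $s,d\ge1$ we have $p_{2s}(n,2sd)\ge d+1$.\qed
\end{cor}

According to the recent preprint \cite{z}, equality holds for $n=3$, $s=1$ and $d\ge2$.

\begin{rem}
For $s\ge2$, the coefficient of $X^{2s-2}Y^2$ in \eqref{eq:crossing} gives $a_{ki}a_{kj}=0$ whenever $i\ne j$. So in every representation of $F$, each $g_k$ is a scalar multiple of one of the $v_i$.
\end{rem}

\section{Binary forms}\label{sec:binary}

\subsection{Polynomials in one variable}

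In one variable there are no crossing points. For $s\ge2$ the same polynomial nevertheless has length $N$, provided that the roots of the $\ell_i$ have very different sizes. Two ideas below come from earlier work. The use of a vanishing second order coefficient to separate summands is from \cite[Proposition 2.1]{kv}, and its combination with a limit of representations is from \cite[Proposition 1.1]{k}.

\begin{prop}\label{prop:one}
Let $s,N\ge2$. For an integer $R\ge2$ put $\ell_i=1+R^ix$ and $v_i=\prod_{j\ne i}\ell_j$, where $1\le i,j\le N$. If $R$ is large enough, then $G_R=v_1^{2s}+\dots+v_N^{2s}$ has $2s$-length $N$ in $K[x]$ for every formally real field $K$.
\end{prop}

\begin{proof}
Suppose that $G_R=\sum_{k=1}^{N-1}g_k^{2s}$ over some formally real field $K$. The $v_i$ form a basis of the polynomials of degree less than $N$ by Lagrange interpolation, so $g_k=\sum_i a_{ki}v_i$ with $a_{ki}\in K$. Evaluating at the root of $\ell_i$ gives $\sum_k a_{ki}^{2s}=1$. In particular $|a_{ki}|\le1$ for a fixed ordering of $K$.

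We may assume that the $a_{ki}$ are real numbers. Indeed, the identity $G_R=\sum_k(\sum_i a_{ki}v_i)^{2s}$ is a system of polynomial equations in the $a_{ki}$ with integer coefficients. It is therefore preserved by the standard part map $a\mapsto\sup\{q\in\Q: q<a\}\in\R$, which is a ring homomorphism on the elements of $K$ whose absolute value is bounded by an integer. Dividing by $(\ell_1\cdots\ell_N)^{2s}$ we obtain
\begin{equation}\label{eq:fractions}
\sum_{i=1}^N\frac1{\ell_i^{2s}}=\sum_{k=1}^{N-1}\Bigl(\sum_{i=1}^N\frac{a_{ki}}{\ell_i}\Bigr)^{2s}.
\end{equation}

Assume that this happens for infinitely many $R$. Along a subsequence the matrices $(a_{ki})$ converge to a matrix $(\alpha_{ki})$. Each of its $N$ columns is nonzero, since $\sum_k\alpha_{ki}^{2s}=1$. Fix $j$ and $t>0$, and put $x=tR^{-j}$ in \eqref{eq:fractions}. As $R\to\infty$, the number $1/\ell_i$ tends to $1$ for $i<j$ and to $0$ for $i>j$, while $1/\ell_j$ equals $z=1/(1+t)$. Hence
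\[
j-1+z^{2s}=\sum_{k=1}^{N-1}(\alpha_{k1}+\dots+\alpha_{k,j-1}+\alpha_{kj}z)^{2s}\qquad\text{for all }0<z<1.
\]
Since $s\ge2$, the coefficient of $z^2$ on the left is zero. On the right it is a sum of nonnegative terms, so
\[
(\alpha_{k1}+\dots+\alpha_{k,j-1})\,\alpha_{kj}=0\qquad\text{for all }k,j.
\]
This would fail if $\alpha_{kj}$ were the second nonzero entry of its row. So each of the $N-1$ rows has at most one nonzero entry, which contradicts the fact that all $N$ columns are nonzero.
\end{proof}

This recovers Kowalczyk's theorem that $p_{2s}(K[x])=\infty$ for $s\ge2$. Over $\R$ it also gives the order of growth asked for in \cite[Problem 5.1]{k}.

\begin{cor}\label{cor:binary}
For $s\ge2$ and $d\ge1$ we have $d+1\le p_{2s}(2,2sd)\le 2sd+1$.
\end{cor}

\begin{proof}
For the lower bound, homogenize $G_R$ with $N=d+1$. The upper bound is Carath\'eodory's theorem for cones, as binary forms of degree $2sd$ form a space of dimension $2sd+1$.
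\end{proof}

\subsection{Binary octics}

The second part of \cite{kv} describes the boundary of the cone of sums of fourth powers of binary quadratic forms and proves $p_4(2,8)\le4$. Its central step is \cite[Theorem 3.6]{kv}, which is proved there with \texttt{Macaulay2} and \texttt{Mathematica}, and \cite[Question 5.4]{kv} asks for an explanation. We reprove this step only. We use Hilbert's theorem \cite{h} that every nonnegative ternary quartic is a sum of squares of real quadratic forms.

\begin{thm}
Let $L$ be a linear functional on real binary octics such that the quartic $H(a,b,c)=L\bigl((ax^2+bxy+cy^2)^4\bigr)$ is nonnegative. If $H$ has finitely many zeros in $\P^2(\R)$, then it has at most three.
\end{thm}

\begin{proof}
From $x^2\cdot y^2=(xy)^2$ we get $(\partial_a\partial_c-\partial_b^2)H=0$. Suppose that $H$ has four real zeros. No three are collinear, because a nonnegative binary quartic with three zeros in $\P^1(\R)$ vanishes identically. So there are linear coordinates $z_1,z_2,z_3$ in which the four zeros are $(1:\pm1:\pm1)$. The differential equation becomes
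\begin{equation}\label{eq:pde}
\sum_{i,j}c_{ij}\,\partial_i\partial_jH=0,
\end{equation}
where the real symmetric matrix $C=(c_{ij})$ is invertible.

Write $H$ as a sum of squares of quadratic forms. Each of these forms vanishes at the four points, so it has the shape $\sum_i\lambda_iz_i^2$ with $\sum_i\lambda_i=0$. Thus $H=\sum_{i,j}q_{ij}z_i^2z_j^2$, where $Q=(q_{ij})$ is nonzero, positive semidefinite and has zero row sums. The coefficients of $z_iz_j$ and of $z_i^2$ in \eqref{eq:pde} give
\[
q_{ij}c_{ij}=0\quad(i\ne j),\qquad 2q_{ii}c_{ii}+\sum_{j=1}^3q_{ij}c_{jj}=0.
\]
Multiplying the second equation by $c_{ii}$ and summing over $i$, we get
\[
2\sum_iq_{ii}c_{ii}^2+\sum_{i,j}q_{ij}c_{ii}c_{jj}=0.
\]
As $Q$ is positive semidefinite, it follows that $q_{ii}c_{ii}=0$ for all $i$.

Since $Q$ is nonzero with zero row sums, $q_{ij}\ne0$ for some $i\ne j$. Then $q_{ii},q_{jj}>0$, and so $c_{ii}=c_{ij}=c_{jj}=0$. But a $3\times3$ matrix with a $2\times2$ block of zeros is not invertible, a contradiction.
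\end{proof}

\section{Open problems}\label{sec:open}

Corollary \ref{cor:binary} determines the growth for binary forms only up to a constant factor.

\begin{question}
For $s\ge2$, does $p_{2s}(2,2sd)/d$ converge as $d\to\infty$? If so, what is the limit?
\end{question}

Unlike Proposition \ref{prop:lines}, Proposition \ref{prop:one} uses compactness, and its proof gives no value of $R$.

\begin{question}
Can $R$ in Proposition \ref{prop:one} be chosen independently of $N$?
\end{question}

\end{document}
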